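\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\biboptions{numbers,sort&compress}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\journal{}
\begin{document}
\begin{frontmatter}

\title{Infinite-step Darboux transformation and large-order rogue waves of the coupled Hirota equations with general and random parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $N$th-order rogue waves of the coupled Hirota equations found by Wang and Chen contain $3N$ complex parameters. We study them as $N\to\infty$, allowing every parameter to be nonzero and to depend on $N$. If the normalized partial sums of the parameters converge weakly to a nondegenerate profile, the rescaled waves converge, uniformly on the entire space-time plane, to a nonzero solution of the coupled complex modified Korteweg--de Vries equations. The maximum amplitude is then asymptotic to a positive multiple of $N$. In contrast, each Wang--Chen family with finitely many fixed nonzero parameters, including the fundamental patterns, has maximum amplitude $o(N)$. For independent, identically distributed centred parameters we prove an invariance principle: the limit is a universal random rogue wave of infinite order, which with positive probability is not a scalar wave with constant polarization. For Gaussian parameters the mean intensity of each component at the origin is exactly $1+9N(2N+3)/20$.
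\end{abstract}
\end{frontmatter}

\section{Introduction}

Rogue waves are large, short-lived excitations of a wave background, observed in water and in optical fibres. Their basic model is the Peregrine solution of the nonlinear Schr\"odinger (NLS) equation \cite{Per}. The generalized Darboux transformation (DT) produces higher-order analogues \cite{GLL}, whose shapes and heights depend on a growing list of free parameters. In coupled systems this list is longer and the shapes are more varied \cite{LGZ}.

The subject of this paper is the coupled Hirota (CH) system \cite{TP}. For $q=(u,v)^T$ and real $\epsilon\neq0$ it reads
\begin{equation}\label{CH}
\ii q_t+\tfrac12q_{xx}+|q|^2q+\ii\epsilon\left[q_{xxx}+3|q|^2q_x+3(q^\dagger q_x)q\right]=0 .
\end{equation}
Wang and Chen \cite{WC} gave a formula for its $N$th-order rogue waves with $3N$ parameters besides $\epsilon$. They computed the highest peaks numerically for $N=2,3$ and selected parameter values. Later work explained the patterns that vector rogue waves of fixed order form at large parameter values, through the roots of Okamoto and related polynomials \cite{YY,LL,CWWZ}.

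The limit of large order was first treated by Bilman, Ling and Miller \cite{BLM}, who showed that rescaled fundamental NLS rogue waves converge on compact sets to a rogue wave of infinite order. Similar limits hold for multiple-pole solitons \cite{BB}, for identical DTs repeated on an arbitrary seed \cite{BM1}, and for the complex modified Korteweg--de Vries (mKdV) equation \cite{WZY}. Far-field asymptotics of fundamental NLS rogue waves are given in \cite{BM2}. For solitons, convergence in Sobolev norms at each fixed time was recently proved in \cite{BLaM}. Ling and Zhang \cite{LZ} treated the Manakov solitons with vanishing internal parameters, which reduce to scalar ones. Random eigenvalues were allowed in \cite{GMM}, where the solitons are synchronized to maximal amplitude and the limits are deterministic. Thus the known limits concern specially chosen internal parameters and are scalar. We know of no large-order theorem for the vector rogue waves of \cite{WC}.

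We prove such a theorem for general parameters. It assigns a limit wave to every nondegenerate weak limit of the parameter sequence, and the convergence is uniform on the whole $(x,t)$ plane (Theorem 1). It therefore determines the growth of the global maximum. Two consequences follow. The fundamental patterns of \cite{WC} grow more slowly than any multiple of $N$ (Theorem 2), while randomly chosen parameters give a height of order $N$ and a universal random limit (Theorem 3).

The proof uses compactness and uniqueness for rescaled transfer matrices, a strategy that Eichinger, Luki\'c and Simanek used for orthogonal polynomials \cite{ELS}. Here uniqueness comes from the Titchmarsh convolution theorem. Distant peaks are excluded by a first-order operator that preserves the kernel of the Darboux matrix, in the spirit of Kac and Schwarz \cite{KS}. The Gaussian case parallels the independent recursion coefficients of Killip and Nenciu \cite{KN} and the logarithmic-time Brownian motion of Valk\'o and Vir\'ag \cite{VV}.

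Section 2 recalls the generalized DT and constructs its infinite-step version. Section 3 proves the limit theorem and applies it to three classes of parameters. Section 4 concludes, and two computations are placed in the appendices.

\section{Generalized Darboux transformation}

Rows and columns are numbered $0,1,2$. Put $E={\rm diag}(1,0,0)$ and $\sigma=2E-I$. Equation (\ref{CH}) is the compatibility condition of
\begin{align}
&\Phi_x=U\Phi,\quad U=-\ii\lambda E+U_1,\quad U_1=\begin{pmatrix}0&-q^T\\ q^*&0\end{pmatrix},\label{Lx}\\
&\Phi_t=V\Phi,\quad V=(\epsilon\lambda+\tfrac12)\left[\lambda U+\ii\sigma(U_{1x}-U_1^2)\right]+\epsilon\left([U_{1x},U_1]+2U_1^3-U_{1xx}\right).\label{Lt}
\end{align}
This is the Lax pair of \cite{WC}, with $\zeta=4\epsilon\lambda$ and with scalar multiples of $I$ removed.

\medskip
(1) The $N$th-step generalized DT

Set $\lambda_1=3\sqrt3\,\ii/2$ and $b=(\lambda-\lambda_1)/(\lambda+\lambda_1)$. Let $\Phi[0]$ solve (\ref{Lx}) and (\ref{Lt}) for a seed $(u[0],v[0])$, and let it be a power series in $b$ with nonzero constant term. For $l=1,\dots,N$, let $P_l$ be the orthogonal projector onto $\Phi[l-1]|_{b=0}$, and put
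\begin{equation}\label{rec}
T_l=I-P_l+bP_l,\qquad \Phi[l]=b^{-1}T_l\Phi[l-1].
\end{equation}
At $b=0$ we have $P_l\Phi[l]=\Phi[l-1]\ne0$, so every step is defined. The generalized DT \cite{GLL,WC} states that
\begin{equation}\label{DT}
u[N]=u[0]-3\sqrt3\sum_{l=1}^N(P_l)_{01},\qquad v[N]=v[0]-3\sqrt3\sum_{l=1}^N(P_l)_{02}
\end{equation}
solves (\ref{CH}), and that $T=T_N\cdots T_1$ satisfies $T_x=U[N]T-TU[0]$. By construction,
\begin{equation}\label{kill}
T\Phi[0]\equiv0 \pmod{b^N}.
\end{equation}
Only $\Phi[0]$ modulo $b^N$ matters, so formal series are allowed. Multiplying $\Phi[0]$ by a scalar series $c(b)$ with $c(0)\neq0$ does not change the projectors.

\medskip
(2) The infinite-step generalized DT

Let $\cY$ be the set of entire $3\times3$ matrix functions $Y$ such that
\[
Y(0)=I,\qquad \det Y=e^{-z},\qquad Y(-z^*)^\dagger Y(z)=I,
\]
and such that $Y$ and $Y^\sharp=e^{-z}Y^{-1}$ are contractions for ${\rm Re}\,z\ge0$. These conditions give $\|Y(z)\|\le e^{|z|}$. By Montel's theorem, $\cY$ is compact under locally uniform convergence. It contains
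\[
Y_N(z)=T(e^{-z/N})=e^{-zP_N/N}\cdots e^{-zP_1/N},\qquad\text{and}\qquad H_N:=-Y_N'(0)=\frac1N\sum_{l=1}^NP_l .
\]

Write $L=L^2(0,1)$, and let $*$ denote convolution restricted to $(0,1)$. A bounded analytic function on ${\rm Re}\,z>0$ acts on $L^2(0,\infty)$ by multiplying Laplace transforms. It preserves $L^2(1,\infty)$, so it acts on the quotient $L$. This action respects products and commutes with convolutions.

To a vector series $\phi=\sum\phi_lb^l$ we attach the step function $[\phi]_N(s)=N\phi_{\lfloor Ns\rfloor}$ on $(0,1)$. Since $e^{-z/N}$ acts as the shift by $1/N$, we have $Y_N[\phi]_N=[T\phi]_N$. Thus (\ref{kill}) says that $Y_N[\Phi[0]]_N=0$.

We say that a scalar or vector function \emph{starts at zero} if there is no interval $(0,\alpha)$ on which it vanishes almost everywhere. Three facts about scalar $y,\tilde y\in L$ and bounded analytic $\varphi$ will be used.

\begin{itemize}
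\item[(a)] If $y$ starts at zero and $y*\tilde y=0$, then $\tilde y=0$. This is the Titchmarsh convolution theorem \cite{Tit}.
\item[(b)] If $y$ starts at zero and $\varphi y=0$, then $e^z\varphi$ is bounded on ${\rm Re}\,z>0$. Indeed, $y*(\varphi\tilde y)=(\varphi y)*\tilde y=0$ for all $\tilde y$, so $\varphi$ annihilates $L$ by (a). Hence $e^z\varphi$ multiplies the Hardy space $H^2$ into itself, and is therefore bounded.
\item[(c)] Let $\varphi_N$ be uniformly bounded and converge to $\varphi$ pointwise on the imaginary axis. If $y_N\rightharpoonup y$ weakly, then $\varphi_Ny_N\rightharpoonup\varphi y$. Indeed, the adjoint operators converge strongly, by Plancherel's theorem and dominated convergence.
\end{itemize}

{\bf Lemma 1.} \emph{Let $W\in L^2(0,1;\mathbb C^3)$ start at zero. There is exactly one $Y_W\in\cY$ with $Y_WW=0$. Moreover, if $Y_N\in\cY$, $Y_NW_N=0$ and $W_N\rightharpoonup W$, then $Y_N\to Y_W$.}

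\begin{proof}
Suppose that $Y,\tilde Y\in\cY$ both annihilate $W$. Form a matrix $C$ by replacing one row of $Y$ with any row of $\tilde Y$. Then $CW=0$, and multiplying by the adjugate gives $(\det C)W=0$. Some component of $W$ starts at zero, so $e^z\det C$ is bounded in the right half-plane by (b).

By Cramer's rule, the functions $e^z\det C$ are the entries of $\tilde YY^{-1}$. The same argument applies to $Y\tilde Y^{-1}$. Since $(\tilde YY^{-1})(z)=(Y\tilde Y^{-1})(-z^*)^\dagger$, the entire function $\tilde YY^{-1}$ is bounded in both half-planes. It therefore equals its value $I$ at $z=0$, which proves uniqueness.

By (c), every limit point of the given sequence $Y_N$ annihilates $W$. Compactness and uniqueness then give convergence. For existence, choose series $\phi_N$ with $\phi_N(0)\ne0$ and $[\phi_N]_N\to W$. Applying the algebraic recursion (\ref{rec}) to them produces such a sequence $Y_N$.
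\end{proof}

We write $H_W=-Y_W'(0)$. By Lemma 1, $Y_W$ and $H_W$ are continuous in $W$ among functions that start at zero.

\section{Rogue wave solutions of large order}

We take the seed of \cite{WC},
\[
u[0]=\exp\left[\ii\left(\tfrac12x+\tfrac{15-23\epsilon}8t\right)\right],\qquad v[0]=\exp\left[\ii\left(-\tfrac12x+\tfrac{15+23\epsilon}8t\right)\right].
\]
For $\lambda=p-2p/(p^2-\frac14)$, the Lax pair has the solution
\begin{equation}\label{Psi}
\Psi=e^{\Theta}\left(1,\ \frac{\ii u[0]^*}{p+\frac12},\ \frac{\ii v[0]^*}{p-\frac12}\right)^T,\qquad
\Theta=-\ii\left[px+\left(\tfrac12p^2+\epsilon p^3-6\epsilon p-2\right)t\right].
\end{equation}
Equation (\ref{Lx}) is immediate. In the gauge ${\rm diag}(1,u[0]^*,v[0]^*)$ the two Lax matrices are constant and commute, and the first has simple spectrum for generic $\lambda$. It is therefore enough to check row $0$ of (\ref{Lt}). This row gives $\Theta_t=\ii(\epsilon\lambda+\frac12)(4-p^2)+\frac{15}4\ii\epsilon(p-\lambda)$, which agrees with (\ref{Psi}).

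Next put $p=\frac{\sqrt3}2\ii\,\frac{1+w}{1-w}$ and $\omega=e^{2\pi\ii/3}$. Since $\lambda\mp\lambda_1=(p\mp\frac{\sqrt3}2\ii)^3/(p^2-\frac14)$, we obtain
\begin{equation}\label{unif}
b=w^3,\qquad \frac{\ii}{p\pm\frac12}=e^{\pm\ii\pi/6}\frac{1-w}{1-\omega^{\mp1}w},\qquad p^2-\frac14=-\frac{1-b}{(1-w)^3}.
\end{equation}
We collect the free parameters in one series $F(w)=\sum_{m\ge0}a_mw^m$, always with $(a_0,a_1,a_2)\neq0$. Define a vector series in $b$ by
\[
(\cS F)_j=\sum_{l\ge0}\left(a_{3l}+\omega^ja_{3l+1}+\omega^{2j}a_{3l+2}\right)b^l,\qquad j=0,1,2 .
\]
The map $\cS$ is a bijection from scalar series in $w$ to vector series in $b$, and it commutes with multiplication by series in $b$. Expanding the geometric series in (\ref{unif}) gives the basic solution
\begin{equation}\label{basic}
\Phi[0]:=\frac{1-b}3\sum_{k=0}^2\left.\frac{F\,\Psi}{w^2(1-w)}\right|_{w\to\omega^kw}=G\,\cS(e^\Theta F),\qquad
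G={\rm diag}\left(1,e^{5\pi\ii/6}u[0]^*,e^{-5\pi\ii/6}v[0]^*\right).
\end{equation}
The unitary matrix $G$ only conjugates the projectors. From now on $P_l$, $T$, $Y_N$ and $H_N$ are computed from $\cS(e^\Theta F)$. With $\nu=3\sqrt3N$, formula (\ref{DT}) becomes
\begin{equation}\label{sol}
u[N]=u[0]\left(1+\nu e^{\ii\pi/6}(H_N)_{01}\right),\qquad v[N]=v[0]\left(1+\nu e^{-\ii\pi/6}(H_N)_{02}\right).
\end{equation}
A rank-one projector has $|P_{01}|^2+|P_{02}|^2\le\frac14$. This gives the standard bound on the maximum amplitude,
\[
A_N:=\sup_{(x,t)\in\mathbb R^2}\left(|u[N]|^2+|v[N]|^2\right)^{1/2}\le\sqrt2+\nu/2 .
\]

{\bf Remark 1.} The solutions (\ref{sol}) are exactly those of \cite{WC}. The expansion variable there satisfies $\theta^3=\lambda/\lambda_1-1$, so $\theta=\theta_0w(1-b)^{-1/3}$ with $\theta_0^3=2$. The three roots used there are $\ii\lambda/3-\ii p$, taken at $w$, $\omega w$ and $\omega^2w$. At the origin the corresponding columns $M_i$ equal $12\epsilon(p^2-\frac14)\Psi$. They are summed with the weight $R(\theta)/\theta^2$, where $R$ is a combination of $h$, $\theta g$ and $\theta^2f$ with fixed nonzero coefficients. Here $f=f_1+f_2\theta^3+\cdots$, and similarly for $g$ and $h$. Comparison with (\ref{unif}) and (\ref{basic}) gives
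\begin{equation}\label{WCF}
F={\rm const}\cdot(1-b)^{2/3}(1-w)^{-2}R(\theta).
\end{equation}
Thus $(a_0,\dots,a_{3N-1})$ is an invertible triangular linear function of $(h_1,g_1,f_1,\dots,h_N,g_N,f_N)$.

\medskip
We now let the parameters depend on $N$. For scalar series $K_N(w)$, write $K_N\rightsquigarrow W$ if $[\cS K_N]_N\rightharpoonup W=(W_0,W_1,W_2)^T$. We say that $F_N$ has \emph{profile} $W$ if $c_NF_N\rightsquigarrow W$ for some scalar series $c_N(b)$ with $c_N(0)\ne0$. For example, with $c_N=\gamma_N/(N(1-b))$ and constants $\gamma_N\neq0$, the condition is
\begin{equation}\label{partial}
\gamma_N\sum_{m\le3\lfloor Ns\rfloor+2}a_m\omega^{jm}\ \rightharpoonup\ W_j(s)\quad\text{in }L,\qquad j=0,1,2 .
\end{equation}
The profile is \emph{full} if each of $W_0,W_1,W_2$ starts at zero.

Let $(Jy)(s)=\int_0^sy$. For $W$ starting at zero, define
\begin{equation}\label{limit}
W^{X,\tau}=\left(e^{XJ-\tau J^3}W_0,\ W_1,\ W_2\right)^T,\qquad
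Q_W(X,\tau)=\left(e^{\ii\pi/6}(H_{W^{X,\tau}})_{01},\ e^{-\ii\pi/6}(H_{W^{X,\tau}})_{02}\right)^T .
\end{equation}
The exponential and its inverse preserve each subspace $L^2(\alpha,1)$. So $W^{X,\tau}$ starts at zero, and $Q_W$ is well defined. The rescaled rogue wave is
\[
Q_N(X,\tau)=\nu^{-1}(u[N],v[N])^T\big|_{x=X/\nu,\ t=\tau/(\epsilon\nu^3)} .
\]

{\bf Theorem 1.} \emph{Let $F_N$ have a profile $W$ that starts at zero.}

\emph{(i) $Q_N\to Q_W$ locally uniformly with all derivatives, and $Q_W$ solves the coupled complex mKdV equations}
\begin{equation}\label{mkdv}
Q_\tau+Q_{XXX}+3|Q|^2Q_X+3(Q^\dagger Q_X)Q=0 .
\end{equation}

\emph{(ii) If $W$ is full, then $Q_W\not\equiv0$, $Q_W$ vanishes at infinity, and $Q_N\to Q_W$ uniformly on $\mathbb R^2$. Consequently
\[
\lim_{N\to\infty}\frac{A_N}{3\sqrt3N}=\max_{\mathbb R^2}|Q_W|\in\left(0,\tfrac12\right],
\]
and for large $N$ every highest peak lies at $x=O(N^{-1})$, $t=O(N^{-3})$.}

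\medskip
For $K=\sum k_mw^m$, put $\|K\|^2=3N\sum_{m<3N}|k_m|^2$. Appendix A shows that $\|K\|$ is the norm of $[\cS K]_N$, and that
\begin{equation}\label{prod}
\|K\tilde K\|\le\|K\|\,\|\tilde K\|,\qquad
K_N\rightsquigarrow W,\ \ \tilde K_N\rightsquigarrow\tilde W\ \Longrightarrow\ K_N\tilde K_N\rightsquigarrow(W_j*\tilde W_j)_{j=0,1,2}.
\end{equation}
The series $\kappa=1/(3N(1-w))$ has $\|\kappa\|=1$ and $\kappa\rightsquigarrow(1,0,0)^T$. Since $p/\nu=\ii\kappa-\ii/(6N)$, in the rescaled variables we have
\begin{equation}\label{Theta}
\Theta=X\kappa-\tau\kappa^3+\rho_0+\rho_1\kappa+\rho_2\kappa^2,\qquad|\rho_i|\le C_\epsilon\frac{|X|+|\tau|}N ,
\end{equation}
where the $\rho_i$ do not depend on $w$. This holds on the whole plane.

\begin{proof}[Proof of Theorem 1(i)]
Absorb $c_N$ into $F_N$, and let $(X_N,\tau_N)\to(X,\tau)$. By (\ref{prod}), multiplication by $\kappa$ is a contraction, and $\kappa^kF_N\rightsquigarrow(J^kW_0,0,0)^T$ for $k\ge1$. The exponential series converges in norm uniformly in $N$, so (\ref{Theta}) gives $e^\Theta F_N\rightsquigarrow W^{X,\tau}$. By (\ref{kill}) and Lemma 1, $Y_N\to Y_{W^{X,\tau}}$. Hence $Q_N(X_N,\tau_N)\to Q_W(X,\tau)$ by (\ref{sol}). Since the sequence of points was arbitrary, the convergence is locally uniform.

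For the derivatives, put $\hat Y=GY_NG^\dagger$. Then
\begin{equation}\label{ode}
\partial_X\hat Y=\nu^{-1}U[N]\hat Y-\nu^{-1}\hat YU[0],\qquad \nu^{-1}U[N]=\nu^{-1}U[0]-[E,\hat Y'(0)].
\end{equation}
On $|z|=1$ the matrix $\hat Y$ is bounded, and $-\ii\lambda/\nu=\frac1{2N}\coth\frac z{2N}\to1/z$. Also, $\hat Y'(0)$ is a Cauchy integral of $\hat Y$ over this circle. By induction, all $X$-derivatives of $\hat Y$ and $Q_N$ are bounded uniformly in $N$.

By (\ref{CH}), $Q_N$ satisfies (\ref{mkdv}) with the right-hand side $\frac{\ii}{\epsilon\nu}(\frac12\partial_X^2Q_N+|Q_N|^2Q_N)$. This bounds the remaining derivatives. The Arzel\`a--Ascoli theorem gives their convergence, and (\ref{mkdv}) follows.
\end{proof}

Part (ii) requires control at all distances from the origin. The next lemma provides it. The extra factor $(1-w)^{-k}$ will be needed in Case 2.

\medskip
{\bf Lemma 2.} \emph{Let $K_N$ have a full profile, let $k\ge0$ be a fixed integer, and let $F_N=(1-w)^{-k}K_N$. If $r_N=|X_N|+|\tau_N|\to\infty$ along a sequence of orders $N\to\infty$, then $Q_N(X_N,\tau_N)\to0$ along that sequence.}

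\begin{proof}
We may assume that $K_N\rightsquigarrow W$ with $W$ full. Everything is evaluated at $(X_N,\tau_N)$, and we often omit the index $N$. Passing to a subsequence, suppose that $Y_N\to Y\in\cY$ and $(X_N,\tau_N)/r_N\to(\alpha,\beta)\ne(0,0)$. By (\ref{sol}), it is enough to prove that $Y$ commutes with $E$.

\emph{The kernel of $T$.} Put $Z=e^\Theta F$. The matrix $T^\sharp=b^NT^{-1}$ is a polynomial with determinant $b^{2N}$. On vector series modulo $b^N$, the kernel of $T$ is the range of $T^\sharp$, which has dimension $3N-2N=N$. By (\ref{kill}) the kernel contains all multiples $c(b)\cS Z$. These also form a space of dimension $N$, because $\cS Z$ has nonzero constant term. So they make up the whole kernel.

\emph{An operator that preserves the kernel.} Let $\delta=\frac1{3N}w\partial_w$. It is a derivation on series modulo $w^{3N}$, and a contraction for $\|\cdot\|$. Define
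\[
K^\flat(w)=K(\omega w)K(\omega^2w),\quad n=KK^\flat,\quad \eta=\delta\Theta+kw\kappa,\quad
\mathcal D=n\delta-K^\flat(\delta K)-n\eta .
\]
The series $n$ depends only on $b$. From $Z=e^\Theta(1-w)^{-k}K$ we get $\mathcal DZ=0$. Hence $\mathcal D(cZ)=n(\delta c)Z$ for every $c(b)$, and $\cS\mathcal D\cS^{-1}$ preserves the kernel of $T$.

For a constant vector $\mathbf e$, define $\phi_N$ by $\cS\phi_N=T^\sharp\mathbf e/(N(1-b))$. This lies in the kernel, so
\begin{equation}\label{inv}
Y_N[\cS\mathcal D\phi_N]_N=0 .
\end{equation}
By (c), $\phi_N\rightsquigarrow\phi=Y^\sharp\mathbf e$, where $\mathbf e$ is viewed as a constant function on $(0,1)$.

\emph{The limit.} Replacing $w$ by $\omega w$ permutes the components of $\cS K$ cyclically. So (\ref{prod}) gives $n\rightsquigarrow(m,m,m)^T$, where $m=W_0*W_1*W_2$. Since $\delta\kappa=w\kappa^2\rightsquigarrow(s,0,0)^T$, formula (\ref{Theta}) gives
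\[
r_N^{-1}\eta\rightsquigarrow(\mu,0,0)^T,\qquad\mu(s)=\alpha s-\tfrac12\beta s^3 .
\]
The terms $n\,\delta\phi_N$ and $K^\flat(\delta K)\phi_N$ have bounded norms. Dividing (\ref{inv}) by $r_N$ and using (c), we obtain
\[
W_0*W_1*W_2*\mu*(YEY^\sharp\mathbf e)=0 .
\]
Each of the four scalar factors starts at zero, so (a) yields $YEY^\sharp\mathbf e=0$ for every $\mathbf e$. By (b), the entire function $YEY^{-1}$ is bounded in the right half-plane. Its value at $-z^*$ is the adjoint of its value at $z$, so it is bounded everywhere. It therefore equals its value $E$ at $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1(ii)]
Suppose that $|Q_W|\ge d>0$ at a sequence of points tending to infinity. By (i) we can choose increasing orders $N$ such that $|Q_N|\ge d/2$ at these points. This contradicts Lemma 2 with $k=0$, so $Q_W$ vanishes at infinity.

It follows that $Q_N-Q_W\to0$ along every sequence of points: by (i) on bounded subsequences, and by Lemma 2 on subsequences tending to infinity. This is uniform convergence on $\mathbb R^2$.

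It remains to exclude $Q_W\equiv0$. For $Y=Y_{W^{X,\tau}}$ and $H=-Y'(0)$, the limit of (\ref{ode}) is
\begin{equation}\label{odeY}
\partial_XY=z^{-1}[E,Y]+[E,H]Y .
\end{equation}
Write $Y=\sum Y^{(k)}z^k$. If $Q_W\equiv0$, then $[E,H]=0$ and $\partial_XY^{(k)}=[E,Y^{(k+1)}]$. The right-hand side is block off-diagonal. Induction from $Y^{(0)}=I$ therefore shows that $Y={\rm diag}(y,Y_\perp)$, with a $2\times2$ block $Y_\perp$.

At the origin, $YW=0$ now gives $yW_0=0$ and $(\det Y_\perp)W_1=0$. By (b), $e^{2z}\det Y=e^z$ would be bounded in the right half-plane, which is false. The statements on $A_N$ and on the peaks follow from the uniform convergence.
\end{proof}

{\bf Remark 2.} The limit need not be a scalar wave times a constant vector. Let $\Pi_1$ and $\Pi_2$ project onto $(1,1,0)^T$ and $(1,0,1)^T$. Let $W=(1,1,0)^T$ on $(0,\frac12)$ and $W=(2,0,2)^T$ on $(\frac12,1)$. For $Y=e^{-z\Pi_2/2}e^{-z\Pi_1/2}$ we have $W=Y^\sharp(2,0,2)^T$, so $Y_W=Y$. With $\perp$ denoting the indices $1,2$, equation (\ref{odeY}) gives at the origin
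\[
H_{0\perp}=\left(\tfrac14,\tfrac14\right),\qquad\partial_XH_{0\perp}=H_{0\perp}H_{\perp\perp}-Y^{(2)}_{0\perp}=\left(-\tfrac1{16},0\right).
\]
Hence $Q_W$ and $\partial_XQ_W$ are linearly independent there. By Lemma 1, the same holds for all nearby $W$ that start at zero.

\medskip
We now apply these results to three classes of parameters.

\medskip
{\bf Case 1.} \emph{Convergent parameter series.} Let $F$ be independent of $N$, and suppose that $\sum a_m\omega^{jm}$ converges to $d_j\neq0$ for $j=0,1,2$. By (\ref{partial}), $F$ has the constant full profile $\mathbf d=(d_0,d_1,d_2)^T$. So Theorem 1(ii) applies, and the limit depends on only three numbers. If $\Pi$ projects onto $\mathbf d$, then $Y_{\mathbf d}=e^{-z\Pi}$, and
\[
Q_{\mathbf d}(0,0)=\frac{d_0}{|\mathbf d|^2}\left(e^{\ii\pi/6}d_1^*,\ e^{-\ii\pi/6}d_2^*\right)^T .
\]
For instance, $F=1$ and $F=w$ give $\lim A_N/N\ge\sqrt6$. For all $(X,\tau)$ the evolved profile takes values in the plane spanned by $(1,0,0)^T$ and $(0,d_1,d_2)^T$, and the approximations in Lemma 1 can be chosen in that plane. So $Q_{\mathbf d}$ has constant polarization, as in \cite{LZ}.

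\medskip
{\bf Case 2.} \emph{The families of Wang and Chen.} Each pattern in \cite{WC} is obtained by giving nonzero values to a few of the parameters $f_i,g_i,h_i$. The fundamental patterns, which are the tallest ones tabulated there, have only $g_1$ or only $h_1$ nonzero.

\medskip
{\bf Theorem 2.} \emph{Fix the parameters $f_i,g_i,h_i$, with finitely many nonzero and $(f_1,g_1,h_1)\neq0$. Then $A_N=o(N)$.}

\begin{proof}
In (\ref{WCF}), $R$ is now a polynomial $\sum_{k\le d}R_k\theta^k$ with $R_d\ne0$. Up to a factor $c(b)$ we have $F=(1-w)^{-2}K$, where
\[
K=(1-b)^{d/3}R(\theta)=\sum_{k\le d}R_k\theta_0^k\,w^k(1-b)^{(d-k)/3}.
\]
The Taylor coefficients of $K$ are absolutely summable, and $K(\omega^j)=R_d\theta_0^d\omega^{jd}\ne0$. So $K$ has a full constant profile, as in Case 1. By Lemma 2 with $k=2$, $Q_N\to0$ along all sequences of points tending to infinity.

By (\ref{prod}), $F$ has the profile $W=(K(1)s^2/2,0,0)^T$. Then $Y_{W^{X,\tau}}=e^{-zE}$ for all $(X,\tau)$, so $Q_W\equiv0$. By Theorem 1(i), $Q_N\to0$ on bounded sets as well.
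\end{proof}

{\bf Case 3.} \emph{Random parameters.} Let $a_0,a_1,\dots$ be independent and identically distributed, almost surely nonzero, with
\[
\E a_m=\E a_m^2=0,\qquad\E|a_m|^2=1 .
\]
Complex Gaussian variables and uniform random phases are examples. Let $B$ be a standard complex Brownian motion in $\mathbb C^3$.

\medskip
{\bf Theorem 3.} \emph{(i) The waves $Q_N$ and the path $B$ can be realized on one probability space so that $Q_N\to Q_B$ uniformly on $\mathbb R^2$ almost surely. In particular, $A_N/(3\sqrt3N)$ converges in law to $\max|Q_B|$. This limit is almost surely positive, and its law does not depend on that of the $a_m$. With positive probability, $Q_B$ is not a scalar function times a constant vector.}

\emph{(ii) If the $a_m$ are Gaussian, then for every $N$
\begin{equation}\label{mean}
\E|u[N](0,0)|^2=\E|v[N](0,0)|^2=1+\frac{9N(2N+3)}{20}.
\end{equation}}

\emph{(iii) The matrix $H_B$ has the law of $\int_{-\infty}^0e^r\mathsf P(r)\,dr$. Here $\mathsf P$ is the stationary Brownian motion on the space $\mathbb{CP}^2$ of rank-one projectors, normalized so that its generator has the eigenvalues $-k(k+2)/2$, $k\ge0$.}

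\begin{proof}
The coefficients of $\cS F/\sqrt3$ are independent, identically distributed, centred vectors in $\mathbb C^3$. They have the same real covariance as $B(1)$. By Donsker's theorem, the partial sums (\ref{partial}) with $\gamma_N=(3N)^{-1/2}$ converge to $B$ in law in $L^2(0,1;\mathbb C^3)$. By Skorokhod's representation theorem, the convergence can be realized almost surely; see \cite{Bil} for both theorems.

These partial sums determine $a_0,\dots,a_{3N-1}$, and hence $Q_N$. Almost every Brownian path is full, so Theorem 1 applies path by path. Wiener measure charges every open set of $L^2(0,1;\mathbb C^3)$, so Remark 2 gives the last claim of (i). Parts (ii) and (iii) are proved in Appendix B.
\end{proof}

By (\ref{mean}) and bounded convergence, $\E|Q_B(0,0)|^2=1/15$. No choice of parameters can give $|Q_W|^2>1/4$. So at large order the root-mean-square amplitude of a random wave at the origin is more than half of this upper bound.

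\medskip
{\bf Remark 3.} Theorems 1 and 3 also hold for the Manakov system, $\epsilon=0$, with $\tau=\nu^2t$. The term $-\tau\kappa^3$ in (\ref{Theta}) becomes $\frac\ii2\tau\kappa^2$, and $-\tau J^3$ in (\ref{limit}) becomes $\frac\ii2\tau J^2$. In Lemma 2 we get $\mu=\alpha s+\frac\ii2\beta s^2$. The proofs are otherwise unchanged. The limit solves the Manakov system, and the highest peaks lie at $t=O(N^{-2})$.

\section{Conclusion}

We have determined the large-order behaviour of the rogue waves of \cite{WC} for every parameter sequence with a full profile. The limit is given by an infinite-step DT. Because the convergence holds on the whole plane, it yields the leading asymptotics of the maximum amplitude and confines the highest peaks to a shrinking neighbourhood of the origin. The convergent series of Case 1 give scalar limits, the fixed families of \cite{WC} have sublinear height, and independent random parameters give a universal random vector limit.

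Some questions remain open. The compactness argument gives no rate of convergence, and it does not give the exact order of $A_N$ in Theorem 2. Parameter sequences without a profile are not covered. We also have no closed formula for the law of $\max|Q_B|$.

\section*{Appendix A. Proof of the product rule (\ref{prod})}

For $K=\sum k_mw^m$, define the step functions $K^{(j)}(s)=3Nk_m\omega^{jm}$, where $m=\lfloor3Ns\rfloor$. Each has norm $\|K\|$ in $L$. So does the vector $[\cS K]_N$, by Parseval's identity on blocks of three coefficients. Component $j$ of $[\cS K]_N$ is the average of $K^{(j)}$ over the cells of length $1/N$. Weakly convergent sequences are bounded, so $K_N\rightsquigarrow W$ is equivalent to $K_N^{(j)}\rightharpoonup W_j$ for $j=0,1,2$.

On the $m$th cell of length $1/(3N)$, the function $(K\tilde K)^{(j)}$ takes the value
\[
\frac1{3N}\sum_{i=0}^m\left(3Nk_i\omega^{ji}\right)\left(3N\tilde k_{m-i}\omega^{j(m-i)}\right).
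\]
By the Cauchy--Schwarz inequality, its modulus is at most $\|K\|\,\|\tilde K\|$. This proves the norm bound. For $\chi\in C[0,1]$ and sequences of bounded norm, the same formula gives
\[
\int_0^1\chi\,(K_N\tilde K_N)^{(j)}ds=\iint_{s+s'<1}\chi(s+s')K_N^{(j)}(s)\tilde K_N^{(j)}(s')\,ds\,ds'+o(1),
\]
because the discretized kernel converges in $L^2((0,1)^2)$. Tensor products of weakly convergent sequences converge weakly. So the right-hand side tends to $\int_0^1\chi\,(W_j*\tilde W_j)\,ds$.

\section*{Appendix B. Gaussian parameters}

At the origin, the recursion (\ref{rec}) can be started from $\cS F/\sqrt3$, whose coefficients are independent standard Gaussian vectors in $\mathbb C^3$. Let $\phi^l_k$ be the $k$th coefficient after $l$ steps, and put $V_l=\phi_0^l$. Then $P_l$ projects onto $V_{l-1}$, and
\[
\phi_k^l=P_l\phi_k^{l-1}+(I-P_l)\phi_{k+1}^{l-1},\qquad V_l=V_{l-1}+\xi_l,\qquad\xi_l=(I-P_l)\phi_1^{l-1}.
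\]
We claim that, given $V_0,\dots,V_l$, the vectors $\phi_k^l$ with $k\ge1$ are again independent standard Gaussians. Assume this for $l-1$, and split each $\phi_k^{l-1}$, $k\geq1$, into its two independent parts along $P_l$ and $I-P_l$. One of these parts is $\xi_l$. The recursion uses each of the others exactly once in the $\phi^l_k$, $k\geq1$. This proves the claim.

It follows that $|V_0|^2,|\xi_1|^2,|\xi_2|^2,\dots$ are independent gamma variables with shapes $3,2,2,\dots$. Given these lengths and the earlier steps, the direction of $\xi_l$ is uniform in $V_{l-1}^\perp$. Successive ratios of partial sums of independent gamma variables are independent beta variables. Therefore $(P_l)$ is a Markov chain on $\mathbb{CP}^2$ with uniform marginals and isotropic steps. Its step angles $\vartheta_l$ are independent, with
\[
\cos^2\vartheta_l={\rm tr}(P_lP_{l+1})=\frac{|V_{l-1}|^2}{|V_l|^2}\sim{\rm Beta}(2l+1,2).
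\]

An isotropic step of angle $\vartheta$ acts on the $k$th eigenspace of the Laplacian of $\mathbb{CP}^2$ as multiplication by the zonal function ${}_2F_1(-k,k+2;2;\sin^2\vartheta)$ \cite{Hel}. We have $\E\sin^2\vartheta_l=2/(2l+3)$ and $\E\sin^4\vartheta_l=O(l^{-2})$. So the $l$th transition operator has the eigenvalues
\begin{equation}\label{eig}
\Lambda_1(l)=\frac{2l}{2l+3},\qquad\Lambda_k(l)=1-\frac{k(k+2)}{2l}+O_k(l^{-2}).
\end{equation}

The entry $P_{01}$ lies in the first eigenspace. Under the uniform law it has mean $0$ and mean square modulus $1/12$. Put $S_l=\sum_{i=1}^l\prod_{j=i}^{l-1}\Lambda_1(j)$. Then $S_1=1$ and $S_{l+1}=1+\frac{2l}{2l+3}S_l$, so $S_l=(2l+3)/5$. Hence
\[
\E\Big|\sum_{l=1}^N(P_l)_{01}\Big|^2=\frac1{12}\sum_{l=1}^N(2S_l-1)=\frac{N(2N+3)}{60}.
\]
The same holds for $P_{02}$. Substitution in (\ref{sol}) proves (\ref{mean}).

Finally, let $0<s<s'\le1$. By (\ref{eig}), the product of $\Lambda_k(l)$ over $Ns\le l<Ns'$ tends to $(s/s')^{k(k+2)/2}$. Every polynomial in the entries of $P$ lies in a finite sum of eigenspaces. So all joint moments of $P_{\lceil Ns\rceil}$ at finitely many values of $s$ converge to those of $\mathsf P(\log s)$.

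By dominated convergence, all moments of $H_N=\int_0^1P_{\lceil Ns\rceil}\,ds$ converge to those of $\int_0^1\mathsf P(\log s)\,ds$. These matrices are bounded, so they converge in law. By the proof of Theorem 3(i), $H_N$ also converges in law to $H_B$. This proves Theorem 3(iii).

\end{document}
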